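\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,top=2.8cm,bottom=3.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[skip=0.7em plus 0.2em minus 0.1em]{parskip}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{definitionx}{Definition}
\renewcommand{\thedefinitionx}{\Alph{definitionx}}
\newtheorem{lemmax}{Lemma}
\renewcommand{\thelemmax}{\Alph{lemmax}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
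\DeclareMathOperator{\sech}{sech}

\title{Asymptotic Conditions for Critical Fourier Uniqueness Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lysen showed that two discrete sets whose gaps are governed by a function $S$ and its inverse form a Fourier uniqueness pair at critical density. His theorem requires that $S$ be admissible, that the gap conditions be strengthened by shifts depending on $S$, and that they hold for every gap. We prove that $S$ need only be convex near infinity, that an arbitrarily small positive shift suffices, and that finitely many gaps may be ignored. In particular, the spaces that Lysen proved to be finite-dimensional are trivial, and the uniqueness theorem of Kulikov, Nazarov, and Sodin extends to critical and to arbitrarily asymmetric pairs. For every power function $S$, we show that the shift cannot be taken to be zero.
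\end{abstract}
\maketitle
\begingroup
\footnotesize
\setlength{\parskip}{0pt}
\tableofcontents
\endgroup

\section{Introduction}
Our normalization of the Fourier transform is
\[
\hat f(\xi):=\int_\R f(x)e^{-2\pi ix\xi}\,dx,
\]
and we work in the space
\[
\cH:=\{f\in L^2(\R): xf(x)\in L^2(\R)\text{ and }\xi\hat f(\xi)\in L^2(\R)\}.
\]
If $f\in\cH$, then $f$ and $\hat f$ are continuous, so their point values make sense.

\begin{definitionx}[Fourier uniqueness pair]
Two sets $\Lambda,M\subset\R$ form a \emph{uniqueness pair} for $\cH$ if the only $f\in\cH$ with $f|_\Lambda=0$ and $\hat f|_M=0$ is $f\equiv0$.
\end{definitionx}

The interpolation formula of Radchenko and Viazovska \cite{RV} recovers an even Schwartz function from its values, and those of its Fourier transform, at the points $\sqrt n$. Bondarenko, Radchenko, and Seip \cite{BRS} found a very asymmetric relative, with the nodes $\frac{\log n}{4\pi}$ on one side and the zeros of the zeta function on the other. Both constructions are arithmetic. The subject of this paper is how close to these densities one can get by assuming only that the gaps of $\Lambda$ and $M$ are small near infinity.

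Throughout, $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ and $M=(\mu_j)_{j\in\mathbb Z}$ are strictly increasing sequences that tend to $\pm\infty$ as $j\to\pm\infty$.

\section{Prior results}
Ramos and Sousa \cite{RS} gave the first analytic conditions for discrete uniqueness pairs. The sharp leading constant is due to Kulikov, Nazarov, and Sodin \cite{KNS}.

\begin{theoremx}[Kulikov--Nazarov--Sodin]\label{thm:kns}
Let $1<p,q<\infty$ and $\frac1p+\frac1q=1$. If
\[
\limsup_{|j|\to\infty}|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j)<\tfrac12\quad\text{and}\quad\limsup_{|j|\to\infty}|\mu_j|^{q-1}(\mu_{j+1}-\mu_j)<\tfrac12,
\]
then $(\Lambda,M)$ is a uniqueness pair for $\cH$. If both lower limits exceed $\frac12$, then it is not.
\end{theoremx}

The pairs in the first statement are called \emph{supercritical}, and pairs for which both limits equal $\frac12$ are called \emph{critical}. Lysen \cite{L} reached critical pairs, and also replaced $t^{p-1}$ and $t^{q-1}$ by a more general function $S$ and its inverse. He calls an increasing function $S$ on $[0,\infty)$
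\begin{itemize}
\item \emph{subexponentially admissible} if it is convex and $C^1$, is eventually $C^3$ with $(S^2)'$ log-concave, and satisfies $\int_0^\infty(1+t^2)^{-1}\log^+S(t)\,dt<\infty$;
\item \emph{widely admissible} if $S(t)=\tilde S(t^s)$, where $s>0$ and $\tilde S$ is entire, has non-negative Taylor coefficients, and satisfies $\tilde S'=o(\tilde S^{3/2-\delta})$ at $+\infty$ for some $0<\delta<\frac12$.
\end{itemize}

\begin{theoremx}[Lysen {\cite[Theorem 1]{L}}]\label{thm:lysen}
If $S$ or $S^{-1}$ is subexponentially admissible, then there are constants $d,\tilde d$ such that $(\Lambda,M)$ is a uniqueness pair for $\cH$ whenever
\begin{equation}\label{eq:lysen}
S(|\lambda_j|+\tilde d)(\lambda_{j+1}-\lambda_j)\le\tfrac12\quad\text{and}\quad S^{-1}(|\mu_j|+d)(\mu_{j+1}-\mu_j)\le\tfrac12
\end{equation}
for every $j\in\mathbb Z$.
\end{theoremx}

For widely admissible $S$, \cite[Theorem 2]{L} is a similar statement, again with a condition on every gap. There the shifts are replaced by factors $1+\varepsilon(\lambda_j)$ and $1+\varepsilon(\mu_j)$, for some function $\varepsilon$ that tends to zero at infinity.

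Related recent work includes a spectral approach to uniqueness pairs \cite{Sz} and a Hardy uncertainty principle on supercritical pairs \cite{L2}. Bondarenko and Seip \cite{BS} showed that Theorem~\ref{thm:kns} fails if $\cH$ is replaced by the continuous functions in $L^1\cap L^2$.

\subsection{The gap at the origin}
Theorem~\ref{thm:kns} is insensitive to the removal of finitely many points, while Theorem~\ref{thm:lysen} needs both sets to be dense near the origin. Under asymptotic hypotheses, \cite[Corollaries 2 and 4]{L} show only that the space of functions vanishing on the pair has finite dimension. This is so even if the shifts tend to infinity, and whether the space is trivial is left open there.
\begin{center}
\textit{Can a condition at infinity alone force uniqueness for critical or strongly asymmetric pairs?}
\end{center}

\subsection{The admissibility gap}
The proof of Theorem~\ref{thm:lysen} uses the Beurling--Malliavin multiplier theorem. This limits the growth of $S$ and gives shifts that depend on the choice of a multiplier.
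\begin{center}
\textit{Are the restrictions on the growth and smoothness of $S$ needed, and how small can the shifts be?}
\end{center}
One theorem will answer both questions.

\section{Asymptotic criticality}
\begin{definition}[Eventually convex]
A function $S:[0,\infty)\to[0,\infty)$ is \emph{eventually convex} if it is non-decreasing, unbounded, and convex on some half-line $[t_0,\infty)$.
\end{definition}
Such a function is continuous and strictly increasing near infinity, so $S^{-1}$ is defined for large arguments. We write
\[
\lambda_j^*:=\min\{|\lambda_j|,|\lambda_{j+1}|\},\qquad\mu_j^*:=\min\{|\mu_j|,|\mu_{j+1}|\}.
\]

\begin{theorem}\label{thm:main}
Let $S$ be eventually convex, and let $d_1,d_2$ be real numbers with $d_1+d_2>0$. If
\begin{equation}\label{eq:main}
S(\lambda_j^*+d_1)(\lambda_{j+1}-\lambda_j)\le\tfrac12\quad\text{and}\quad\bigl(S^{-1}(\mu_j^*)+d_2\bigr)(\mu_{j+1}-\mu_j)\le\tfrac12
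\end{equation}
for all sufficiently large $|j|$, then $(\Lambda,M)$ is a uniqueness pair for $\cH$.
\end{theorem}

In the notation of Theorem~\ref{thm:lysen}, this gives the following.

\begin{corollary}\label{cor:lysen}
Let $S$ or $S^{-1}$ be eventually convex, and let $d,\tilde d>0$ be arbitrary. If \eqref{eq:lysen} holds for all sufficiently large $|j|$, then $(\Lambda,M)$ is a uniqueness pair for $\cH$.
\end{corollary}
\begin{proof}
If $S$ is eventually convex, then \eqref{eq:main} holds with $d_1=\tilde d$ and $d_2=0$. Otherwise we interchange $f$ and $\hat f$.
\end{proof}

Thus the finite-dimensional space in \cite[Corollary 2]{L} is $\{0\}$. The choice $S(t)=t^{p-1}$ gives a critical version of the uniqueness statement in Theorem~\ref{thm:kns}.

\begin{corollary}\label{cor:powers}
Let $2\le p<\infty$, $\frac1p+\frac1q=1$, and $d>0$. If
\begin{equation}\label{eq:powers}
(\lambda_j^*+d)^{p-1}(\lambda_{j+1}-\lambda_j)\le\tfrac12\quad\text{and}\quad(\mu_j^*)^{q-1}(\mu_{j+1}-\mu_j)\le\tfrac12
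\end{equation}
for all sufficiently large $|j|$, then $(\Lambda,M)$ is a uniqueness pair for $\cH$.
\end{corollary}

For example,
\[
\Lambda=\{\pm(\sqrt n-d):n\ge n_0\},\qquad M=\{\pm\sqrt n:n\ge n_0\}
\]
is a uniqueness pair for every $d>0$ and every $n_0$. For $d=0$ and large $n_0$ it is not, as the basis functions in \cite{RV} show. The same threshold appears for every exponent.

\begin{proposition}\label{prop:sharp}
For every $2\le p<\infty$ there is a pair that satisfies \eqref{eq:powers} with $d=0$ for all sufficiently large $|j|$ and is not a uniqueness pair for $\cH$.
\end{proposition}

\begin{remark}
We prove that the condition $d_1+d_2>0$ is optimal only for power functions. We do not consider shifts that tend to zero, and we make no claim about frames or interpolation formulas at critical density.
\end{remark}

\section{Arbitrary asymmetry}
Theorem~\ref{thm:main} puts no bound on the growth of $S$. Hence the uniqueness statement in Theorem~\ref{thm:kns} holds however asymmetric the pair is.

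\begin{corollary}\label{cor:super}
Let $S$ or $S^{-1}$ be eventually convex. If
\[
\limsup_{|j|\to\infty}S(|\lambda_j|)(\lambda_{j+1}-\lambda_j)<\tfrac12\quad\text{and}\quad\limsup_{|j|\to\infty}S^{-1}(|\mu_j|)(\mu_{j+1}-\mu_j)<\tfrac12,
\]
then $(\Lambda,M)$ is a uniqueness pair for $\cH$.
\end{corollary}
\begin{proof}
By symmetry, let $S$ be eventually convex. Since $S^{-1}$ tends to infinity, \eqref{eq:main} holds with $d_1=0$ and $d_2=1$.
\end{proof}

\begin{remark}
A non-constant widely admissible function has the form $S(t)=\sum_na_nt^{ns}$ with $a_n\ge0$. If $a_n>0$ for some $n$ with $ns>1$, then $S''(t)>0$ for large $t$. Otherwise $S$ is concave. So Corollary~\ref{cor:super} shows that the space in \cite[Corollary 4]{L} is trivial. Theorem~\ref{thm:main} also contains \cite[Theorem 2]{L}: one may take $\varepsilon(t)=d/\max\{\varrho(|t|),1\}$ with any $d>0$, where $\varrho$ is whichever of $S$ and $S^{-1}$ is eventually concave.
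\end{remark}

We can also use exactly the logarithmic nodes of \cite{BRS}.

\begin{corollary}\label{cor:log}
Let $c>0$, $n_0\ge1$, and $\Lambda=\{\pm\frac{\log n}{4\pi}:n\ge n_0\}$. If
\[
\mu_{j+1}-\mu_j\le\frac{2\pi}{\log(\mu_j^*/2\pi)+c}
\]
for all sufficiently large $|j|$, then $(\Lambda,M)$ is a uniqueness pair for $\cH$.
\end{corollary}
\begin{proof}
Take $S(t)=2\pi e^{4\pi t}$, $d_1=0$, and $d_2=\frac c{4\pi}$, and use $n\log(1+\frac1n)\le1$.
\end{proof}
With $c=0$, the bound on the right is the mean spacing of the zeros of the zeta function. The corollary is not a statement about those zeros, whose individual gaps fluctuate.

\section{Proof of Proposition~\ref{prop:sharp}}
Let $a\in C^\infty(\R)$ be real, zero on $(-\infty,1]$, and equal to $x^{-p-2}$ on $[2,\infty)$. Put
\[
f(x):=a(|x|)\cos(2\pi|x|^p/p).
\]
Then $f\in\cH$, and $f$ vanishes on $\Lambda:=\{\lambda:|\lambda|^p/p\in\frac14+\frac12\mathbb Z\}$. The integral of $|x|^{p-1}$ over a gap of $\Lambda$ not containing the origin is $\frac12$. This gives the first inequality in \eqref{eq:powers} with $d=0$.

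The function $\hat f$ is even, and $\hat f=\operatorname{Re}I$, where
\[
I(\xi):=\sum_\pm\int_0^\infty a(x)e^{2\pi i(x^p/p\pm x\xi)}\,dx.
\]
For large $\xi>0$ the only stationary point is $x=\xi^{q-1}$. We isolate it with a cutoff $\psi(x/\xi^{q-1})$, where $\psi\in C_c^\infty(\frac12,2)$ equals $1$ near $1$. In the remaining integrals, the derivative of $x^p/p\pm x\xi$ has modulus at least a constant times $x^{p-1}+\xi$. Repeated integration by parts shows that these integrals and their $\xi$-derivatives are $O(\xi^{-N})$ for every $N$. The main term is
\[
\xi^{-(q-1)(p+1)}e^{-2\pi i\xi^q/q}J(\xi^q),\qquad J(\nu):=\int\psi(y)y^{-p-2}e^{2\pi i\nu(y^p/p-y+1/q)}\,dy.
\]
The stationary phase theorem \cite[Theorem 7.7.5]{H} gives an asymptotic expansion $J(\nu)\sim\nu^{-1/2}(c_0+c_1\nu^{-1}+\cdots)$ with $c_0\ne0$. It may be differentiated termwise, because $J'$ is an integral of the same type and has an expansion of its own. Hence $(\arg J)'(\nu)=O(\nu^{-2})$, and for large $\xi$ we can write
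\[
\hat f(\xi)=|I(\xi)|\cos2\pi\Theta(\xi),\qquad I(\xi)\ne0,\qquad\Theta'(\xi)=\xi^{q-1}+O(\xi^{-q-1}).
\]
Let $\mu<\mu+h$ be large consecutive zeros of $\hat f$. Then $h\asymp\mu^{1-q}$, and for some $c,C>0$,
\[
\tfrac12=\int_\mu^{\mu+h}\Theta'(\xi)\,d\xi\ge h\bigl(\mu^{q-1}+ch\mu^{q-2}-C\mu^{-q-1}\bigr)\ge h\mu^{q-1}.
\]
The last step holds because $h\mu^{q-2}\asymp\mu^{-1}$. We let $M$ consist of the zeros of $\hat f$ of large modulus. \qed

\section{Proof of Theorem~\ref{thm:main}}
As in \cite{RS} and \cite{KNS}, we first show that $f$ is entire and then show that it has too many zeros. The idea of combining the Poincar\'e--Wirtinger inequality with convex weights is from \cite{KNS}. Averaging such inequalities over translates of a window is also the basic step in \cite{L}, and our truncation of exponential weights is modeled on Agmon's method \cite{A}.

The proof adds three ingredients. The first is a substitute for the Poincar\'e--Wirtinger inequality on the lines $\operatorname{Im}z=\pm b$, which lets us repeat a small gain in decay indefinitely. The second is a family of Gaussian windows whose widths follow the slope of $S$, which removes all restrictions on its growth. The third is an averaging argument in $b$, which replaces the Phragm\'en--Lindel\"of indicator used in \cite{KNS}.

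\subsection{Normalization}
For the rest of the paper we write
\[
\hat f(\xi)=(2\pi)^{-1/2}\int_\R f(x)e^{-ix\xi}\,dx.
\]
After replacing $M$ by $2\pi M$ and $S$ by $2\pi S$, the conditions \eqref{eq:main} hold with $\pi$ in place of $\frac12$. A \emph{gap} is the closed interval between two consecutive points of a sequence. The lengths of the gaps of $\Lambda$ and $M$ tend to zero at infinity.

\begin{lemma}\label{lem:normal}
It suffices to prove Theorem~\ref{thm:main} in the following setting. The function $S:\R\to\R$ is convex, and $S(t)=s_0t$ for $t\le t_*$, where $s_0,t_*>0$. With $R:=S^{-1}$, there are $d,T_0>0$ such that
\begin{equation}\label{eq:gaps}
\begin{aligned}
|I|\,S(|x|+d)&\le\pi&&\text{if $I$ is a gap of $\Lambda$, $x\in I$, and $|x|\ge T_0$,}\\
|I|\,(R(|\xi|)+d)&\le\pi&&\text{if $I$ is a gap of $M$, $\xi\in I$, and $|\xi|\ge T_0$.}
\end{aligned}
\end{equation}
\end{lemma}
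\begin{proof}
Replacing $S(t)$ by $S(t+\frac{d_1-d_2}2)$ makes both shifts equal to $\frac{d_1+d_2}2$. The gaps shrink to zero and $S^{-1}$ is Lipschitz near infinity, so \eqref{eq:gaps} holds with $d=\frac{d_1+d_2}4$.

Let $S'$ be the right derivative. If $S(t_*)/t_*\le S'(t_*)$ for some large $t_*$, we redefine $S$ on $(-\infty,t_*]$ to be linear through the origin and increase $T_0$.

Otherwise $S(t)/t$ eventually decreases to a limit $s>0$, and $S'\le s$. Then $S(t)-st$ decreases to a limit $c\ge0$. After halving $d$, we may take $S(t)=st+c$. Now $S(|x|+d)=S(|x|)+sd$ and $R(|\xi|)+d=R(|\xi|+sd)$. We may therefore interchange $f$ and $\hat f$. This replaces $S$ by $(t-c)/s$, which falls under the first case.
\end{proof}

We keep this setting from now on. Note that $S'\ge s_0$, that $S(t)/t$ is non-decreasing for $t>0$, and that $R$ is increasing, concave, and Lipschitz with constant $1/s_0$. We fix $f\in\cH$ with $f|_\Lambda=0$ and $\hat f|_M=0$.

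\begin{lemmax}[Poincar\'e--Wirtinger]\label{lem:pw}
If $h\in H^1(I)$ vanishes at both endpoints of the interval $I$, then $\int_I|h|^2\le(|I|/\pi)^2\int_I|h'|^2$.
\end{lemmax}

Suppose that $h\in H^1(\R)$ vanishes on $\Lambda$, and that $0\le\rho\le\pi/|I|$ on every gap $I$ of $\Lambda$. Summing over the gaps gives
\begin{equation}\label{eq:pw}
\int_\R\rho^2|h|^2\,dx\le\int_\R\xi^2|\hat h|^2\,d\xi.
\end{equation}
The same holds with $M$ in place of $\Lambda$.

\subsection{An inequality on horizontal lines}
For $b>0$, let $E_b$ be the set of $h\in L^2$ such that $e^{b'|\xi|}\hat h\in L^2$ for some $b'>b$. By the Paley--Wiener theorem, $h\in E_b$ exactly when $h$ is holomorphic in a strip $|\operatorname{Im}z|<b'$ with $b'>b$ and has uniformly bounded $L^2$-norms on the horizontal lines there. Such a function is bounded in smaller strips. We write $h_\pm(x):=h(x\mp ib)$, so that $\hat h_\pm=e^{\pm b\xi}\hat h$. For a discrete set $\Gamma\subset\R$, put
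\[
K_b(x):=\frac1{2b}\sech\frac{\pi x}{2b},\qquad\theta_{\Gamma,b}(x):=\pi\sum_{\gamma\in\Gamma}K_b(x-\gamma).
\]
The kernel $K_b$ is an even probability density. The next lemma rests on the classical formula for the boundary derivative of a Blaschke product.

\begin{lemma}\label{lem:strip}
If $h\in E_b$ vanishes on $\Gamma$, then
\[
\sum_\pm\int_\R\theta_{\Gamma,b}\,|h_\pm|^2\,dx\le\sum_\pm\int_\R\pm\xi\,|\hat h_\pm|^2\,d\xi.
\]
\end{lemma}
\begin{proof}
By monotone convergence, we may assume that $\Gamma$ is finite. Let
\[
\Pi(z):=\prod_{\gamma\in\Gamma}\tanh\frac{\pi(z-\gamma)}{4b}.
\]
In the strip $|\operatorname{Im}z|<2b$, the only zeros of $\Pi$ are simple zeros on $\Gamma$, and $1/\Pi$ is bounded away from them. Hence $h_0:=h/\Pi\in E_b$. We have $|\Pi(\bar z)|=|\Pi(z)|$, $|\Pi(x+ib)|=1$, and
\[
\partial_y\log|\Pi(x+iy)|\Big|_{y=b}=\operatorname{Re}\sum_{\gamma\in\Gamma}\frac{i\pi/(2b)}{\sinh\bigl(\frac{\pi(x-\gamma)}{2b}+\frac{i\pi}2\bigr)}=\theta_{\Gamma,b}(x).
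\]
Put
\[
J_h(y):=\int_\R\bigl(|h(x+iy)|^2+|h(x-iy)|^2\bigr)\,dx=\int_\R2\cosh(2y\xi)|\hat h|^2\,d\xi.
\]
Differentiating the first expression and using $h=\Pi h_0$, we get
\[
J_h'(b)=J_{h_0}'(b)+2\sum_\pm\int_\R\theta_{\Gamma,b}|h_\pm|^2\,dx.
\]
The second expression shows that $J_{h_0}'(b)\ge0$ and that $J_h'(b)=2\sum_\pm\int\pm\xi|\hat h_\pm|^2\,d\xi$.
\end{proof}

\begin{lemma}\label{lem:theta}
The following estimates hold.
\begin{itemize}
\item[(i)] For each $b>0$, we have $\theta_{\Lambda,b}(x)\ge S(|x|+\frac d2)$ for all sufficiently large $|x|$.
\item[(ii)] There is a constant $C$ such that $\theta_{\Lambda,b}(x)\ge S(|x|+\frac d2)-C/b$ for all $b\ge1$ and $x\in\R$.
\item[(iii)] For each sufficiently small $w>0$, we have $\theta_{M,w}(\xi)\ge R(|\xi|)$ for all sufficiently large $|\xi|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K(t):=K_b(x-t)$ and $a:=\pi/(2b)$, so that $K''\ge-a^2K$. For a gap $I=[\gamma,\gamma']$, integration by parts gives
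\[
\frac{|I|}2\bigl(K(\gamma)+K(\gamma')\bigr)=\int_IK\,dt+\frac12\int_I(t-\gamma)(\gamma'-t)K''\,dt\ge\Bigl(1-\frac{a^2|I|^2}8\Bigr)\int_IK\,dt.
\]
Let $I_t$ be the gap of $\Gamma\in\{\Lambda,M\}$ that contains $t$. Summing over the gaps, we obtain
\[
\theta_{\Gamma,b}(x)\ge\int_\R K_b(x-t)\Bigl(\frac\pi{|I_t|}-\frac{\pi a^2|I_t|}8\Bigr)_+dt.
\]
We now use \eqref{eq:gaps} and $|I_t|\to0$. For $|t|\ge T_1$, the last factor is at least $S(|t|+\frac{3d}4)$ if $\Gamma=\Lambda$, and at least $R(|t|)+\frac{3d}4$ if $\Gamma=M$. Here $T_1$ depends on $b$, but one value serves for all $b\ge1$.

The function $S(|t|+\frac{3d}4)$ is convex, so Jensen's inequality gives
\[
\theta_{\Lambda,b}(x)\ge S\bigl(|x|+\tfrac{3d}4\bigr)-S\bigl(T_1+\tfrac{3d}4\bigr)\int_{-T_1}^{T_1}K_b(x-t)\,dt.
\]
The integral is at most $T_1/b$ and tends to zero as $|x|\to\infty$. This proves (i) and (ii). For (iii), we replace Jensen's inequality by the bound
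\[
\int_\R K_w(\xi-t)R(|t|)\,dt\ge R(|\xi|)-\frac w{s_0}\int_\R|t|K_1(t)\,dt
\]
and take $w$ so small that the last term is at most $d/2$.
\end{proof}

\subsection{Gaining exponential decay}
The technical core of the proof is the following statement. It matters that $\tau$ does not depend on $b$.

\begin{proposition}\label{prop:gain}
For every $\beta>0$ there is a $\tau>0$, depending only on $S$, $d$, and $\beta$, with the following property. Suppose that $b=0$, or that $0<b\le\beta$ and $f\in E_b$. Then the $\mathbb C^2$-valued function $F:=(f_+,f_-)$ satisfies
\[
\int_\R e^{\tau S(|x|)}|F|^2\,dx+\int_\R e^{\tau|\xi|}|\hat F|^2\,d\xi<\infty.
\]
\end{proposition}

In this subsection, $c$ and $C$ are positive constants that depend only on $S$, $d$, and $\beta$. We put
\[
r:=2\ \text{ if }b=0,\qquad r:=1\ \text{ if }b>0,\qquad\delta:=\min\{d/14,\,t_*\}.
\]
In both cases $\xi\hat F\in L^2$.

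\subsubsection*{Points on the graph of $S$}
Starting from $W_0:=0$, define
\[
t_n:=R(W_n),\qquad\Delta_n:=W_n-S(t_n-\delta),\qquad W_{n+1}:=W_n+\Delta_n.
\]
Then $t_1=\delta$ and $\Delta_0=s_0\delta$.

\begin{lemma}\label{lem:ticks}
For all $n\ge0$ and $y\ge0$, we have $0<t_{n+1}-t_n\le\delta$ and
\begin{gather}
0\le\Bigl(1-\frac{t_{n+1}-t_n}\delta\Bigr)\Delta_n\le\Delta_{n+1}-\Delta_n\le\Delta_n,\label{eq:T1}\\
W_n-S(t_n-y)\le\Delta_n\max\{1,y/\delta\}.\label{eq:T2}
\end{gather}
Moreover, $W_{n+1}\le2W_n$ for $n\ge1$.
\end{lemma}
\begin{proof}
Convexity gives \eqref{eq:T2}. It also gives $S(t_n+\delta)\ge W_n+\Delta_n$, so $t_{n+1}\le t_n+\delta$. Next,
\[
\Delta_{n+1}-\Delta_n=\Delta_n-\bigl[S(t_{n+1}-\delta)-S(t_n-\delta)\bigr].
\]
By convexity on $[t_n-\delta,t_n]$, the bracket lies between $0$ and $\Delta_n(t_{n+1}-t_n)/\delta$. This is \eqref{eq:T1}. Finally, $S(t_n-\delta)\ge0$ for $n\ge1$, so $\Delta_n\le W_n$.
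\end{proof}

In particular, $W_n$ and $t_n$ tend to infinity, and the increments $W_{n+1}^r-W_n^r$ are non-decreasing.

\subsubsection*{The weights}
Let $\tau>0$, and let $N\ge1$ be a truncation parameter. Put $g_0:=0$ and
\[
g_n:=e^{\tau\min\{W_n,N\}}(W_{n+1}^2-W_n^2)\quad(n\ge1),\qquad\phi_k:=\sum_{n<k}g_n,
\]
\[
P_n:=\frac{g_n}{W_{n+1}^r-W_n^r},\qquad Q_n:=\frac{g_n}{\delta(t_n+t_{n+1})}.
\]
The ratio $(W_n+W_{n+1})/(t_n+t_{n+1})$ lies between $W_n/t_n$ and $W_{n+1}/t_{n+1}$, so it is non-decreasing. It follows that $P_n$ and $Q_n$ are non-decreasing. Let
\[
p_n:=P_n-P_{n-1}\ge0,\qquad q_n:=Q_n-Q_{n-1}\ge0\qquad(n\ge1).
\]
Summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{n=1}^kp_n(W_k^r-W_n^r)=\phi_k,\qquad\phi_k-g_k\le\sum_{n=1}^kq_n(t_k^2-t_n^2)\le\phi_k.
\end{equation}
Indeed, the second sum equals $\sum_{n<k}g_n(t_{n+1}-t_n)/\delta$. Since $g_n/\Delta_n$ is non-decreasing, \eqref{eq:T1} gives $g_n(1-(t_{n+1}-t_n)/\delta)\le g_{n+1}-g_n$, and these terms telescope.

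All our errors will be bounded by the following quantity, in which $c_0>0$ is a parameter:
\[
\cE_k:=\frac{g_k}{t_k}+g_k\sum_{n=1}^k\Bigl(\frac{p_n}{P_k}+\frac{q_n}{Q_k}\Bigr)\frac{e^{-c_0(t_k-t_n)}}{\sqrt{\Delta_n}}+\sum_{n>k}\Bigl(\frac{p_n}{P_n}+\frac{q_n}{Q_n}\Bigr)g_ne^{-c_0(W_n-W_k)}.
\]

\begin{lemma}\label{lem:errors}
If $\tau\le c_0/4$, then $\sup_N\cE_k<\infty$ for each $k\ge1$, and
\[
\limsup_{k\to\infty}\,\sup_N\frac{\cE_k}{g_k}\le C_0\tau,
\]
where $C_0$ depends only on $S$, $d$, and $c_0$.
\end{lemma}
\begin{proof}
Let $n>k$ and $y:=W_n-W_k$. Then $y\ge\Delta_n/2$, so
\[
g_n/g_k\le Ce^{\tau y}(1+y)^2\le C_0e^{c_0y/2}.
\]
Also $y\ge(n-k)\Delta_k$. With $\eta_n:=p_n/P_n+q_n/Q_n\le2$, the last sum in $\cE_k$ is therefore at most
\[
C_0g_k\sum_{n>k}\eta_ne^{-c_0(n-k)\Delta_k/2}.
\]
This proves the first claim, since $g_k\le e^{\tau W_k}W_{k+1}^2$.

If $\Delta_n\to\infty$, this bound is $o(g_k)$. The first sum in $\cE_k$ is at most $2\max_{n\le k}\Delta_n^{-1/2}e^{-c_0(t_k-t_n)}$, which tends to zero as well.

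If $\Delta_n$ is bounded, then $t_{n+1}-t_n\to\delta$ by \eqref{eq:T1}, so $t_k-t_n\ge c(k-n)$ for $n\le k$. Thus
\[
\frac{\cE_k}{g_k}\le\frac1{t_k}+C_0\sum_{n\ge1}\eta_ne^{-c'|k-n|},
\]
where $c'>0$ depends only on $S$, $d$, and $c_0$. In this case $\Delta_n/\Delta_{n-1}\to1$ and $W_{n+1}/W_n\to1$. Hence, uniformly in $N$,
\[
\eta_n\le\log\frac{P_n}{P_{n-1}}+\log\frac{Q_n}{Q_{n-1}}\le2\tau\sup_m\Delta_m+o(1).\qedhere
\]
\end{proof}

\subsubsection*{Gaussian windows}
Let $G_{\sigma,v}(x):=(2\pi\sigma^2)^{-1/4}e^{-(x-v)^2/(4\sigma^2)}$, and let $Z$ be a standard normal random variable. Then $G_{\sigma,v}^2$ is the density of $v+\sigma Z$, and $|\hat G_{\sigma,v}|^2$ is the density of $Z/(2\sigma)$. For $a,y\ge0$, put
\[
\chi_{\sigma,a}(z):=\mathbb P(|z+\sigma Z|>a),\qquad H^r_{\sigma,y}(z):=\E\bigl(|z+\sigma Z|^r-y^r\bigr)_+.
\]
Both functions are even and non-decreasing in $|z|$. For $z\ge0$, the Gaussian tail bound gives
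\begin{equation}\label{eq:chi}
\chi_{\sigma,a}(z)\ge1-\tfrac12e^{-(z-a)^2/(2\sigma^2)}\ \text{ if }z\ge a,\qquad\chi_{\sigma,a}(z)\le e^{-(z-a)^2/(2\sigma^2)}\ \text{ if }z\le a.
\end{equation}
For $z\ge0$ and $r\in\{1,2\}$, we also have
\begin{equation}\label{eq:H}
H^r_{\sigma,y}(z)\le(z^r-y^r)_++ry^{r-1}\sigma e^{-(z-y)^2/(2\sigma^2)}+2(r-1)\sigma^2e^{-(y-z)_+^2/(2\sigma^2)}.
\end{equation}
To check this, use the identities
\[
(|u|-y)_+=(u-y)_++(-u-y)_+,\qquad(u^2-y^2)_+=2y(|u|-y)_++(|u|-y)_+^2,
\]
together with $\E(\sigma Z-s)_+^m\le\frac12\sigma^me^{-s^2/(2\sigma^2)}$ for $s\ge0$ and $m\in\{1,2\}$.

\begin{lemma}\label{lem:hinge}
Let $r\in\{1,2\}$, let $\rho$ be bounded below, and let $U\in L^2(\R;\mathbb C^2)$ satisfy $\xi\hat U\in L^2$. Suppose that
\[
\int_\R\rho\,|G_{\sigma,v}U|^2\,dx\le\int_\R|\xi|^r|\widehat{G_{\sigma,v}U}|^2\,d\xi\qquad\text{for all }v\in\R.
\]
Then, for all $a,y\ge0$,
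\[
\int_\R(\rho-y^r)\chi_{\sigma,a}|U|^2\,dx\le\int_\R H^r_{1/(2\sigma),y}|\hat U|^2\,d\xi.
\]
\end{lemma}
\begin{proof}
Subtract $y^r\|G_{\sigma,v}U\|_2^2$ from both sides, and replace $|\xi|^r-y^r$ by its positive part. Integrate the left side over $|v|>a$ and the right side over all $v$. It remains to use Plancherel's theorem in $v$, which gives
\[
\int_\R|\widehat{G_{\sigma,v}U}(\xi)|^2\,dv=\bigl(|\hat U|^2*|\hat G_{\sigma,0}|^2\bigr)(\xi).\qedhere
\]
\end{proof}

We use the widths
\[
\sigma_n:=\sqrt{\beta/\Delta_n},\qquad\sigma_n':=\frac1{2\sigma_n}=\sqrt{\Delta_n/(4\beta)}.
\]
For a large $T\ge T_0$, which may depend on $b$, put
\[
\rho_1(x):=S(|x|+7\delta)\mathbf 1_{\{|x|\ge T\}},\qquad\rho_2(\xi):=(R(|\xi|)+7\delta)\mathbf 1_{\{|\xi|\ge T\}}.
\]
We claim that, for all $n\ge1$,
\begin{equation}\label{eq:Ln}
\int_\R(\rho_1^r-W_{n+1}^r)\chi_{\sigma_n,t_n-\delta}|F|^2\,dx\le\int_\R H^r_{\sigma_n',W_n}|\hat F|^2\,d\xi.
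\end{equation}
If $b=0$, this follows from \eqref{eq:pw} and Lemma~\ref{lem:hinge} with $\rho=\rho_1^2$ and $y=W_n$.

If $b>0$, write $G=G_{\sigma_n,v}$. The function $h:=Gf$ lies in $E_b$ and vanishes on $\Lambda$, and
\[
h_\pm(x)=e^{b^2/(4\sigma_n^2)}e^{\pm ib(x-v)/(2\sigma_n^2)}G(x)f_\pm(x).
\]
So Lemma~\ref{lem:strip} gives
\[
\int_\R\theta_{\Lambda,b}|GF|^2\,dx\le\int_\R\Bigl(|\xi|+\frac b{2\sigma_n^2}\Bigr)|\widehat{GF}|^2\,d\xi.
\]
Here $b/(2\sigma_n^2)\le\Delta_n$, and $\theta_{\Lambda,b}\ge\rho_1$ by Lemma~\ref{lem:theta}(i) if $T$ is large. Lemma~\ref{lem:hinge} with $\rho=\rho_1-\Delta_n$ and $y=W_n$ now gives \eqref{eq:Ln}.

The function $\hat F=(e^{b\xi}\hat f,e^{-b\xi}\hat f)$ vanishes on $M$. \emph{Provided that $xF\in L^2$}, we can apply \eqref{eq:pw} and Lemma~\ref{lem:hinge} to $\hat F$, with exponent $2$, and obtain
\begin{equation}\label{eq:Mn}
\int_\R(\rho_2^2-t_n^2)\chi_{\sigma_n',W_{n-1}}|\hat F|^2\,d\xi\le\int_\R H^2_{\sigma_n,t_n}|F|^2\,dx.
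\end{equation}

\subsubsection*{Summing the inequalities}
We will add \eqref{eq:Ln} with the coefficients $p_n$ and \eqref{eq:Mn} with the coefficients $q_n$. The resulting weights are
\begin{align*}
A_1(x)&:=\sum_{n\ge1}p_n(\rho_1(x)^r-W_{n+1}^r)\chi_{\sigma_n,t_n-\delta}(x),&B_1(\xi)&:=\sum_{n\ge1}p_nH^r_{\sigma_n',W_n}(\xi),\\
B_2(\xi)&:=\sum_{n\ge1}q_n(\rho_2(\xi)^2-t_n^2)\chi_{\sigma_n',W_{n-1}}(\xi),&A_2(x)&:=\sum_{n\ge1}q_nH^2_{\sigma_n,t_n}(x).
\end{align*}

\begin{lemma}\label{lem:weights}
There are $c_0,C_1>0$, depending only on $S$, $d$, and $\beta$, such that the following holds for $|x|,|\xi|\ge T$.
\begin{itemize}
\item[(i)] If $t_k\le|x|+\delta<t_{k+1}$, then $A_1(x)\ge\phi_k+2g_k-C_1\cE_k$ and $A_2(x)\le\phi_k+C_1\cE_k$.
\item[(ii)] If $W_{k-1}\le|\xi|<W_k$, then $B_2(\xi)\ge\phi_k+2g_k-C_1\cE_k$ and $B_1(\xi)\le\phi_k+C_1\cE_k$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $x,\xi>0$. We take $c_0\le1$ smaller than each of the finitely many constants $c$ in the final estimates below. We will use the elementary bound
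\begin{equation}\label{eq:elem}
ye^{-c\Delta_ny^2}\le C\Delta_n^{-1/2}e^{-y}\qquad(y\ge0),
\end{equation}
which holds because $\Delta_n\ge\Delta_0$.

In (i) we have $t_k-\delta\le x<t_k$. If $n>k$, then $t_n-x>\delta$, so \eqref{eq:T2} gives
\begin{equation}\label{eq:far}
\Delta_n(t_n-x)^2\ge\delta^2(W_n-S(x))\ge\delta^2(W_n-W_k).
\end{equation}

\emph{The upper bound for $A_2$.} We apply \eqref{eq:H}. By \eqref{eq:abel}, its first term contributes at most $\phi_k$. For $n\le k$ we have $|x-t_n|\ge t_k-t_n-\delta$, so the other two terms are at most
\[
Ct_k\Delta_n^{-1/2}e^{-c(t_k-t_n)}+C.
\]
For $n>k$ they are at most $Ct_ne^{-c(W_n-W_k)}$, by \eqref{eq:far}. Since $Q_nt_n\le Cg_n$ for every $n$, the total error is at most $C\cE_k$.

\emph{The lower bound for $A_1$.} We have $\rho_1(x)\ge S(t_k+6\delta)\ge W_{k+6}$. For $n\le k$, it follows that
\[
\rho_1(x)^r-W_{n+1}^r\ge5(W_{k+1}^r-W_k^r)+(W_k^r-W_n^r).
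\]
For these $n$, \eqref{eq:chi} gives
\[
\chi_{\sigma_n,t_n-\delta}(x)\ge1-\tfrac12e^{-c\Delta_n(t_k-t_n)^2}\ge\tfrac12,
\]
and \eqref{eq:T2} gives
\[
W_k^r-W_n^r\le(W_{k+1}^r-W_k^r)\Bigl(1+\frac{t_k-t_n}\delta\Bigr).
\]
By \eqref{eq:abel} and \eqref{eq:elem}, the terms with $n\le k$ add up to at least
\[
\tfrac52g_k+\phi_k-\tfrac12g_k-Cg_k\sum_{n\le k}\frac{p_n}{P_k}(t_k-t_n)e^{-c\Delta_n(t_k-t_n)^2}\ge\phi_k+2g_k-C\cE_k.
\]
A term with $n>k$ can be negative only if $t_{n+1}>x+7\delta$. In that case $t_n-\delta-x\ge(t_n-x)/2$, so \eqref{eq:chi} and \eqref{eq:far} give $\chi_{\sigma_n,t_n-\delta}(x)\le e^{-c(W_n-W_k)}$. Moreover,
\[
p_n(W_{n+1}^r-\rho_1(x)^r)\le p_n(W_{n+1}^r-W_{k+1}^r)\le(n-k)\frac{p_n}{P_n}g_n.
\]
The factor $n-k\le(W_n-W_k)/\Delta_0$ is absorbed by decreasing $c$. The negative terms thus add up to at least $-C\cE_k$.

\emph{The upper bound for $B_1$.} By monotonicity, it suffices to bound $B_1(W_k)$. The first term in \eqref{eq:H} contributes exactly $\phi_k$. For $n\le k$ we have $W_k-W_n\ge(k-n)\Delta_n$ and $k-n\ge(t_k-t_n)/\delta$. Hence the second term in \eqref{eq:H} is at most
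\[
C(W_{k+1}^r-W_k^r)\Delta_n^{-1/2}e^{-c(t_k-t_n)}.
\]
The third term occurs only for $r=2$. Its contribution from $n\le k$ is at most $CP_k\Delta_k\le Cg_k/W_k\le Cg_k/t_k$. For $n>k$ we have $W_n-W_k\ge\Delta_n/2$, so the last two terms in \eqref{eq:H} are at most
\[
C(W_{n+1}^r-W_n^r)e^{-c(W_n-W_k)}.
\]
Again the total error is at most $C\cE_k$.

\emph{The lower bound for $B_2$.} We have $\rho_2(\xi)\ge t_k+6\delta$, and therefore $Q_k(\rho_2(\xi)^2-t_k^2)\ge6g_k$. For $n\le k$ we have $\xi-W_{n-1}\ge(k-n)\Delta_n/2$, so
\[
\chi_{\sigma_n',W_{n-1}}(\xi)\ge1-\tfrac12e^{-c\Delta_n(t_k-t_n)^2}\ge\tfrac12.
\]
We write $\rho_2^2-t_n^2=(\rho_2^2-t_k^2)+(t_k^2-t_n^2)$ and use $t_k^2-t_n^2\le2t_k(t_k-t_n)$. By \eqref{eq:abel} and \eqref{eq:elem}, the terms with $n\le k$ add up to at least
\[
3g_k+(\phi_k-g_k)-C\cE_k.
\]
A term with $n>k$ can be negative only if $n>k+6$. In that case \eqref{eq:T1} gives
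\[
W_{n-1}-W_k\ge\max\{\Delta_n/4,\,(W_n-W_k)/3\},
\]
so $\chi_{\sigma_n',W_{n-1}}(\xi)\le e^{-c(W_n-W_k)}$. Moreover,
\[
q_n(t_n^2-\rho_2(\xi)^2)\le q_n(t_n^2-t_k^2)\le(n-k)\frac{q_n}{Q_n}g_n.
\]
As before, the negative terms add up to at least $-C\cE_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Fix $\tau\le c_0/4$ with $C_0C_1\tau<\frac12$. By Lemmas~\ref{lem:errors} and~\ref{lem:weights}, there is a $T'\ge T$, independent of $N$, such that
\begin{equation}\label{eq:sep}
A_1(x),\,B_2(\xi)\ge\phi_k+\tfrac32g_k\quad\text{and}\quad A_2(x),\,B_1(\xi)\le\phi_k+\tfrac12g_k
\end{equation}
for $|x|,|\xi|\ge T'$. Here $k$ is the index attached to $x$ or $\xi$ in Lemma~\ref{lem:weights}.

On $[-T',T']$ we have $A_2,B_1\le L$ and $A_1,B_2\ge-L$, with $L$ independent of $N$. The upper bounds follow from monotonicity and \eqref{eq:sep}. For the lower bounds, note that $p_nW_{n+1}^r$ and $q_nt_n^2$ are $O(W_n^3e^{\tau W_n})$. On the other hand, the proof of Lemma~\ref{lem:weights} shows that $\chi_{\sigma_n,t_n-\delta}(T')$ and $\chi_{\sigma_n',W_{n-1}}(T')$ are $O(e^{-c_0W_n})$.

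In the series for $A_1$ and $B_2$, the non-negative terms come before the negative ones. All partial sums are therefore at least $-L$, and Fatou's lemma applies. Multiplying \eqref{eq:Ln} by $p_n$ and summing, we get
\begin{equation}\label{eq:sum1}
\int_\R A_1|F|^2\,dx\le\int_\R B_1|\hat F|^2\,d\xi.
\end{equation}
The right side is finite, since $B_1(\xi)\le e^{\tau N}W_{k+1}^2\le16e^{\tau N}\xi^2$ for large $|\xi|$. For large $|x|$ we have $A_1(x)\ge W_k^2-W_1^2\ge s_0^2x^2-W_1^2$. Thus $xF\in L^2$, and \eqref{eq:Mn} is available. Multiplying it by $q_n$ and summing, we get
\begin{equation}\label{eq:sum2}
\int_\R B_2|\hat F|^2\,d\xi\le\int_\R A_2|F|^2\,dx.
\end{equation}
The right side is finite by \eqref{eq:sep} and \eqref{eq:sum1}. We may therefore add \eqref{eq:sum1} and \eqref{eq:sum2} and rearrange:
\[
\int_\R(A_1-A_2)|F|^2\,dx+\int_\R(B_2-B_1)|\hat F|^2\,d\xi\le0.
\]
Outside $[-T',T']$, both differences are at least $g_k\ge\Delta_0^2e^{\tau\min\{W_k,N\}}$. Since $W_k\ge S(|x|)$ in the first integral and $W_k\ge|\xi|$ in the second,
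\[
\int_{|x|\ge T'}e^{\tau\min\{S(|x|),N\}}|F|^2\,dx+\int_{|\xi|\ge T'}e^{\tau\min\{|\xi|,N\}}|\hat F|^2\,d\xi\le\frac{4L}{\Delta_0^2}\|F\|_2^2.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:entire}
The function $f$ belongs to $E_b$ for every $b>0$, so it is entire. Moreover, there is a $w_0>0$ such that the $L^2(dx)$-norm of $e^{w_0|x|}f(x+iy)$ is a locally bounded function of $y\in\R$.
\end{lemma}
\begin{proof}
Let $b^*:=\sup\{b\ge0:e^{b|\xi|}\hat f\in L^2\}$. Proposition~\ref{prop:gain} with $b=0$ shows that $b^*>0$ and that $e^{2w_0|x|}f\in L^2$ for some $w_0>0$.

Suppose that $b^*<\infty$, and let $\tau$ correspond to $\beta=b^*$. Choose $0<b<b^*$ with $b+\tau/2>b^*$. Since $|\hat F|^2=2\cosh(2b\xi)|\hat f|^2$, Proposition~\ref{prop:gain} gives $e^{(b+\tau/2)|\xi|}\hat f\in L^2$. This is a contradiction, so $b^*=\infty$.

For $u=\pm w_0$ and $\varepsilon>0$, a shift of the contour gives
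\[
\int_\R e^{2ux-\varepsilon x^2}|f(x+iy)|^2\,dx=\int_\R e^{2u(x+iy)-\varepsilon(x+iy)^2}f(x+2iy)\overline{f(x)}\,dx.
\]
The modulus of the right side is at most $e^{\varepsilon y^2}\|f(\cdot+2iy)\|_2\,\|e^{2w_0|x|}f\|_2$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{The contradiction}
We will apply Jensen's inequality to the convex function $S$. For the concave function $R$ it points in the wrong direction. The next lemma shows that the loss is small for most $b$.

\begin{lemma}\label{lem:jensen}
Let $\nu\ge0$ satisfy $0<\int_\R e^{2b\xi}\nu(\xi)\,d\xi<\infty$ for all $b\in\R$. Let $\Xi_b$ be a random variable with density proportional to $e^{2b\xi}\nu(\xi)$. Then $D(b):=R(\E\Xi_b)-\E R(\Xi_b)$ is non-negative, and
\[
\int_0^\infty D(b)\,db\le\frac1{2s_0}.
\]
\end{lemma}
\begin{proof}
We have $R(\xi)=\xi/s_0-\int(\xi-t)_+\,dm(t)$, where $m=-R''$ is a positive measure on $(0,\infty)$ of mass at most $1/s_0$. Therefore
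\[
D(b)=\int\bigl[\E(\Xi_b-t)_+-(\E\Xi_b-t)_+\bigr]\,dm(t)=\int\min\{\E(\Xi_b-t)_+,\,\E(t-\Xi_b)_+\}\,dm(t).
\]
Fix $t$ and $b_1>0$, and put
\[
L_\pm(b):=\int_{\pm(\xi-t)>0}e^{2b(\xi-t)}\nu(\xi)\,d\xi,\qquad L:=L_++L_-.
\]
The two expectations in the minimum equal $L_+'/(2L)$ and $-L_-'/(2L)$. Let $b_0$ be a point at which $L$ attains its minimum on $[0,b_1]$. The integral of the minimum over $0\le b\le b_1$ is at most
\[
\frac1{2L(b_0)}\Bigl(\int_0^{b_0}L_+'\,db-\int_{b_0}^{b_1}L_-'\,db\Bigr)\le\frac{L_+(b_0)+L_-(b_0)}{2L(b_0)}=\frac12.
\]
We now integrate with respect to $m$ and let $b_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f\not\equiv0$. Fix $0<w<w_0$ so small that Lemma~\ref{lem:theta}(iii) applies, and choose $T>0$ such that $\theta_{M,w}(\xi)\ge R(|\xi|)$ for $|\xi|\ge T$. For $b\ge1$ and signs $\epsilon,\eta\in\{\pm1\}$, put
\[
f_{\epsilon\eta}(x):=e^{\epsilon wx}f(x-i\eta b),\qquad\text{so that}\qquad|\hat f_{\epsilon\eta}(\xi)|=e^{\eta b\xi}|\hat f(\xi+i\epsilon w)|.
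\]
By Lemma~\ref{lem:entire}, the function $e^{\epsilon wx}f(x)$ lies in $E_b$, and it vanishes on $\Lambda$. Likewise, $e^{\eta b\xi}\hat f(\xi)$ lies in $E_w$ and vanishes on $M$. Applying Lemma~\ref{lem:strip} to these functions and summing over the signs, we obtain
\begin{align}
\sum_{\epsilon,\eta}\int_\R\theta_{\Lambda,b}|f_{\epsilon\eta}|^2\,dx&\le\sum_{\epsilon,\eta}\int_\R\eta\xi\,|\hat f_{\epsilon\eta}|^2\,d\xi,\label{eq:end1}\\
\sum_{\epsilon,\eta}\int_\R\theta_{M,w}|\hat f_{\epsilon\eta}|^2\,d\xi&\le\sum_{\epsilon,\eta}\int_\R\epsilon x\,|f_{\epsilon\eta}|^2\,dx.\label{eq:end2}
\end{align}
Let $X_b$ and $\Xi_b$ be random variables with densities proportional to
\[
\sum_{\epsilon,\eta}|f_{\epsilon\eta}(\epsilon x)|^2\qquad\text{and}\qquad\sum_{\epsilon,\eta}|\hat f_{\epsilon\eta}(\eta\xi)|^2=e^{2b\xi}\nu(\xi),
\]
respectively, where $\nu(\xi):=\sum_{\epsilon,\eta}|\hat f(\eta\xi+i\epsilon w)|^2$. By Plancherel's theorem, the two normalizing constants are equal. The function $\nu$ is even and does not depend on $b$, so it satisfies the hypothesis of Lemma~\ref{lem:jensen}. It is positive almost everywhere, because $\hat f$ is holomorphic in $|\operatorname{Im}\xi|<w_0$. Consequently,
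\[
\mathbb P(|\Xi_b|<T)\le e^{-2b}\,\frac{\int_{-T}^T\nu}{\int_{T+1}^\infty\nu}\longrightarrow0\qquad(b\to\infty).
\]
By \eqref{eq:end1}, Lemma~\ref{lem:theta}(ii), and Jensen's inequality,
\[
\E\Xi_b\ge\E S\bigl(|X_b|+\tfrac d2\bigr)-\frac Cb\ge S\bigl(\E X_b+\tfrac d2\bigr)-\frac Cb.
\]
By \eqref{eq:end2} and the choice of $T$,
\[
\E X_b\ge\E R(|\Xi_b|)-R(T)\,\mathbb P(|\Xi_b|<T)\ge\E R(\Xi_b)-o(1).
\]
We apply the increasing Lipschitz function $R$ to the first of these estimates and then insert the second. This gives
\[
R(\E\Xi_b)\ge\E X_b+\frac d2-\frac C{s_0b}\ge\E R(\Xi_b)+\frac d2-o(1)\qquad(b\to\infty).
\]
Thus $D(b)\ge d/4$ for all large $b$, which contradicts Lemma~\ref{lem:jensen}. Hence $f\equiv0$.
\end{proof}

\end{document}
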